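\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fJ}{\mathfrak{J}}
\DeclareMathOperator{\divg}{div}

\title[A moment of inertia proof of a stability inequality]{A moment of inertia proof of the stability of a Riesz-type inequality, with an application to a mixed energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for every $\beta>0$, the deficit of the attractive energy $\int_E\int_E|x-y|^\beta\,dx\,dy$ controls the square of the Fraenkel asymmetry of $E$. The constant is explicit, and the only result quoted is the classical Riesz rearrangement inequality. As an application we recover, without regularity theory, the minimality of large balls for an attractive--repulsive energy penalized by a classical or fractional perimeter.
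\end{abstract}

\maketitle

\section{Introduction}

The attractive energy and the Riesz energy of a measurable set $E\subseteq\R^N$ are the shape functionals
\[
\fG_\beta(E)=\int_E\int_E|x-y|^\beta\,dx\,dy,\qquad V_\alpha(E)=\int_E\int_E\frac{dx\,dy}{|x-y|^{N-\alpha}},
\]
where $\beta>0$ and $\alpha\in(0,N)$. Their sum is the energy of the flocking model of \cite{BCT}. At fixed volume, balls minimize the first and maximize the second, so that a quantitative form of these facts is needed to decide which term prevails.

For $V_\alpha$, the sharp stability of the ball was proved by Burchard and Chambers \cite{BC1} in the three-dimensional Coulomb case. It was then obtained for $\alpha>1$ in \cite{FP,BC2}, and for all $\alpha$ by Frank and Lieb \cite{FL}, who also treated $\fG_\beta$. To state the latter result, let $B$ be the unit ball centered at the origin and, for $|E|=|B|=\omega_N$, define the Fraenkel asymmetry and the deficit by
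\[
\delta(E)=\inf_{x\in\R^N}|E\Delta(x+B)|,\qquad \fD_\beta(E)=\fG_\beta(E)-\fG_\beta(B).
\]
Our purpose is to give an elementary proof of the following theorem (see \cite[Theorem 5]{FL} and \cite[Theorem 1.1]{A}).

\begin{thm}\label{thm:main}
Let $N\ge2$ and $\beta>0$. Every measurable set $E\subseteq\R^N$ with $|E|=\omega_N$ satisfies
\[
\delta(E)\le C(N,\beta)\sqrt{\fD_\beta(E)},\qquad C(N,\beta)^2=\frac{272N}{\beta}\max\big\{(4N)^{\beta-2},\,6^{2-\beta}\big\}.
\]
\end{thm}

The exponent $1/2$ is optimal (see \cite[Section 1]{A}); we have not tried to optimize the constant.

We know of two earlier proofs that cover every $\beta>0$. Frank and Lieb deduce the theorem from Christ's sharpened Riesz--Sobolev inequality \cite{C,FL2}. Ascione \cite{A}, adapting \cite{FP}, combines a spectral analysis on the sphere, a Fuglede-type estimate, concentration compactness and several mass transportation steps.

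The work closest to ours is that of Yan and Yao \cite{YY}, whose elementary argument covers $\beta\le2$, even for general densities. They subtract from the kernel a multiple of $r^2$, cut off at large distances, in such a way that the remainder is still monotone. This reduces the problem to the quadratic kernel, whose energy is a moment of inertia. The cases $\beta>2$ are explicitly excluded in \cite{YY}, because $r^\beta-cr^2$ then decreases near the origin for every $c>0$.

We take from \cite{YY} the comparison with a quadratic kernel and the idea of relocating the distant mass. The new point is that the quadratic kernel can also be cut off at \emph{small} distances. The proof has two steps:
\begin{itemize}
\item For sets of bounded diameter, replacing $r^2$ by $\max\{r,a\}^2$ changes the deficit by at most a fraction $O(a)$ of the quadratic deficit itself. Hence stability survives for a fixed small $a>0$.
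\item A general set can be replaced by one of diameter at most $6$, by moving a mass that is bounded linearly by the deficit.
\end{itemize}
The modified kernel is constant near the origin, so it can be compared with every power $r^\beta$. No spherical harmonics, transport maps or compactness arguments are involved, and small and large asymmetries are treated together.

The same tools apply to the mixed energy
\[
\fE(E)=\fG_\beta(E)+V_\alpha(E)+\varepsilon P_s(E),
\]
where $P_1=P$ is the De Giorgi perimeter and, for $s\in(0,1)$,
\[
P_s(E)=\frac{1-s}{\omega_{N-1}}\int_E\int_{\R^N\setminus E}\frac{dx\,dy}{|x-y|^{N+s}}.
\]

\begin{thm}\label{thm:mixed}
Let $N\ge2$, $\alpha\in(0,N)$, $\beta>0$ and $s\in(0,1]$. There is $m_1=m_1(N,\alpha,\beta,s)$ such that, if $m>m_1$ and $\varepsilon\ge(m/\omega_N)^{1+(\beta+s)/N}$, then the minimizers of $\fE$ among sets of volume $m$ are, up to null sets, exactly the balls.
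\end{thm}

This is \cite[Theorem 1.2]{A}, where it is proved through the regularity theory for quasi-minimizers of the perimeter, following \cite{FFMMM}; see \cite{BT} for further results on $\fE$. Our proof needs neither that theory nor the existence of a minimizer.

Section \ref{sec:prel} fixes the notation and the comparison kernel. Section \ref{sec:bounded} deals with sets of bounded diameter, and Section \ref{sec:reduce} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:mixed}, which plays no role in that proof, is devoted to Theorem \ref{thm:mixed}.

\section{Preliminaries and the comparison kernel}\label{sec:prel}

From now on $N\ge2$, and $E$ and $F$ denote measurable subsets of $\R^N$ of volume $\omega_N$. We write $B_r(x)$ for the open ball of radius $r$ and center $x$, $\chi_E$ for the characteristic function of $E$, and $t_+=\max\{t,0\}$.

The Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, applied to $\chi_E$, $\chi_{B_r(0)}$ and $\chi_E$, states that $\int_E|E\cap B_r(x)|\,dx\le\int_B|B\cap B_r(x)|\,dx$. Equivalently,
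\begin{equation}\label{eq:riesz}
\Lambda_E(r):=\int_E|E\setminus B_r(x)|\,dx-\int_B|B\setminus B_r(x)|\,dx\ge0\qquad\text{for all }r>0.
\end{equation}
We fix once and for all
\[
a=\frac1{4N},\qquad
k(r)=\begin{cases}a^2&\text{if }0\le r\le a,\\ r^2&\text{if }a\le r\le6,\\ 36&\text{if }r\ge6,\end{cases}
\]
and we set
\[
\fG_*(E)=\int_E\int_Ek(|x-y|)\,dx\,dy,\qquad \fD_*(E)=\fG_*(E)-\fG_*(B).
\]
As in \cite{FL}, we write each kernel as the integral of its derivative. Tonelli's theorem gives
\begin{equation}\label{eq:layer}
\fD_\beta(E)=\int_0^\infty\beta r^{\beta-1}\Lambda_E(r)\,dr,\qquad \fD_*(E)=\int_a^62r\,\Lambda_E(r)\,dr,
\end{equation}
where the first quantity may be infinite. Since $\Lambda_E\ge0$, it follows that
\begin{equation}\label{eq:compare}
0\le\fD_*(E)\le\frac2\beta\max\big\{a^{2-\beta},6^{2-\beta}\big\}\,\fD_\beta(E).
\end{equation}
Thus it is enough to prove stability for the single kernel $k$.

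It is convenient to measure the distance of $E$ from $B$ by
\[
\fJ(E)=\int_{E\Delta B}\min\big\{1,\big||x|^2-1\big|\big\}\,dx.
\]
The next lemma is a standard bathtub estimate; compare \cite[Lemma 1]{BC1} and \cite[Lemma 3.1]{YY}.

\begin{lem}\label{lem:shell}
We have $|E\Delta B|^2\le8N\omega_N\,\fJ(E)$.
\end{lem}

\begin{proof}
Let $d=|E\Delta B|\le2\omega_N$ and $t=d/(4N\omega_N)\le1/(2N)$. By the mean value theorem, the shell $\{x:||x|^2-1|<t\}$ has volume
\[
\omega_N\big((1+t)^{N/2}-(1-t)^{N/2}\big)\le N\omega_Nt\,(1+t)^{N/2-1}\le2N\omega_Nt=\frac d2 .
\]
So at least half of $E\Delta B$ lies outside this shell, and $\fJ(E)\ge td/2$.
\end{proof}

\section{A stability result for sets of bounded diameter}\label{sec:bounded}

The following proposition is the core of the proof. It uses the usual splitting of an energy into its first and second variation at the ball (see, e.g., \cite{BC2}), but only for a small error term, for which crude bounds suffice.

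\begin{prop}\label{prop:bounded}
If $F$ has diameter at most $6$ and barycenter at the origin, then $\omega_N\fJ(F)\le\fD_*(F)$.
\end{prop}

\begin{proof}
Let $f=\chi_F-\chi_B$. Since $\int f=0$ and $f(x)(|x|^2-1)\ge0$,
\[
I:=\int_{\R^N}f(x)|x|^2\,dx=\int_{F\Delta B}\big||x|^2-1\big|\,dx\ge\fJ(F).
\]
On $[0,6]$ we have $k(r)=r^2+q(r)$, where $q(r)=(a^2-r^2)_+$. By the barycenter condition, $\int_F\int_F|x-y|^2\,dx\,dy=2\omega_N\int_F|x|^2\,dx$, and the same holds for $B$. Writing $\chi_F=\chi_B+f$ in the term containing $q$, we get
\begin{equation}\label{eq:expand}
\fD_*(F)=2\omega_NI+2\int_{\R^N}fu\,dx+\int_{\R^N}\int_{\R^N}f(x)f(y)\,q(|x-y|)\,dx\,dy,
\end{equation}
where $u(x)=\int_Bq(|x-y|)\,dy$.

The function $q$ is $2a$-Lipschitz, so the radial function $u$ is $2a\omega_N$-Lipschitz. If $u_1$ denotes its value on the unit sphere, then
\[
|u(x)-u_1|\le2a\omega_N\big||x|-1\big|\le2a\omega_N\big||x|^2-1\big|,
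\]
and therefore
\[
\Big|2\int_{\R^N}fu\,dx\Big|=\Big|2\int_{\R^N}f\,(u-u_1)\,dx\Big|\le4a\,\omega_NI .
\]
Since $0\le q\le a^2$, Lemma \ref{lem:shell} shows that the last term of \eqref{eq:expand} is bounded in absolute value by $a^2|F\Delta B|^2\le8Na^2\omega_NI$. Recalling that $a=1/(4N)$, we conclude that
\[
\fD_*(F)\ge\Big(2-\frac1N-\frac1{2N}\Big)\omega_NI\ge\omega_N\fJ(F).\qedhere
\]
\end{proof}

\section{Reducing to a set of bounded diameter}\label{sec:reduce}

\subsection{Moving the distant mass}
No two points of $B$ are at distance $2$ or more, so the distant pairs of points of $E$ are directly charged to the deficit.

\begin{lem}\label{lem:reduce}
For every $E$ there is a set $F$ of volume $\omega_N$ and diameter at most $6$ such that
\[
\omega_N|E\Delta F|\le\fD_*(E)\qquad\text{and}\qquad\fD_*(F)\le16\,\fD_*(E).
\]
\end{lem}

\begin{proof}
For $r\in[2,3]$ the second integral in \eqref{eq:riesz} vanishes, and the first is at least $\int_E|E\setminus B_3(x)|\,dx$. By \eqref{eq:layer},
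\[
\fD_*(E)\ge\int_2^32r\,\Lambda_E(r)\,dr\ge5\int_E|E\setminus B_3(x)|\,dx .
\]
Hence there is $x_0\in E$ such that $\mu:=|E\setminus B_3(x_0)|\le\fD_*(E)/(5\omega_N)$. As $|B_3(x_0)\setminus E|\ge(3^N-1)\omega_N\ge\mu$, we may choose $S\subseteq B_3(x_0)\setminus E$ with $|S|=\mu$. Let $F=(E\cap B_3(x_0))\cup S$. Then $|F|=\omega_N$, $F\subseteq B_3(x_0)$ and $|E\Delta F|=2\mu$, which gives the first estimate. Moreover, $(F\times F)\setminus(E\times E)$ has measure at most $2\omega_N\mu$ and $0\le k\le36$, so
\[
\fG_*(F)\le\fG_*(E)+72\,\omega_N\mu\le\fG_*(E)+15\,\fD_*(E).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $F$ be given by Lemma \ref{lem:reduce}, and translate $E$ and $F$ together so that $F$ has its barycenter at the origin. The integrand of $\fJ$ lies between $0$ and $1$. Thus Proposition \ref{prop:bounded} and Lemma \ref{lem:reduce} yield
\begin{equation}\label{eq:strong}
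\omega_N\fJ(E)\le\omega_N\fJ(F)+\omega_N|E\Delta F|\le17\,\fD_*(E).
\end{equation}
By Lemma \ref{lem:shell} and \eqref{eq:compare},
\[
\delta(E)^2\le|E\Delta B|^2\le136N\,\fD_*(E)\le\frac{272N}{\beta}\max\big\{(4N)^{\beta-2},6^{2-\beta}\big\}\,\fD_\beta(E).
\]
This proves the theorem.\qed

\section{Minimality of the ball for the mixed energy}\label{sec:mixed}

Both $V_\alpha$ and the fractional perimeter can be expressed through $\Lambda_E$. Indeed, since $|E|=|B|$,
\begin{equation}\label{eq:three}
\begin{split}
\Lambda_E(r)&=\int_B|B\cap B_r(x)|\,dx-\int_E|E\cap B_r(x)|\,dx\\
&=\int_E|B_r(x)\setminus E|\,dx-\int_B|B_r(x)\setminus B|\,dx .
\end{split}
\end{equation}
Using $t^{-b}=b\int_t^\infty r^{-b-1}\,dr$ for $b>0$, we obtain, as in \cite{FL},
\begin{align}
V_\alpha(B)-V_\alpha(E)&=(N-\alpha)\int_0^\infty r^{\alpha-N-1}\Lambda_E(r)\,dr,\label{eq:V}\\
P_s(E)-P_s(B)&=\frac{(1-s)(N+s)}{\omega_{N-1}}\int_0^\infty r^{-N-s-1}\Lambda_E(r)\,dr\qquad(s<1).\label{eq:Ps}
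\end{align}
For $s<1$, Theorem \ref{thm:mixed} will follow by comparing the weights in these integrals.

For $s=1$ we need a substitute for \eqref{eq:Ps}. Comparisons between nonlocal and classical perimeters are known; see \cite{DNRV} and the recent preprint \cite{X}. We prove the one we need directly. The first step below uses the calibration of a nonlocal perimeter by a foliation, as in Cabr\'e \cite{Cab}, here with concentric spheres. The second step bounds the error by an excess of the kind used in \cite{FJ,HL}.

\begin{lem}\label{lem:per}
There is $C=C(N)$ such that, if $P(E)<\infty$ and $0<r\le1/4$, then
\[
\Lambda_E(r)\le Cr^N\big(P(E)-P(B)+\fJ(E)\big).
\]
\end{lem}

\begin{proof}
In this proof $C$ denotes constants depending only on $N$. Suppose that a radial function $g$ is bounded by $L$ and is $L$-Lipschitz in $|x|\in[1/2,\infty)$. Then it differs from its value on the unit sphere by at most $3L\min\{1,||x|^2-1|\}$, so
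\begin{equation}\label{eq:radial}
\Big|\int_Eg\,dx-\int_Bg\,dx\Big|\le3L\,\fJ(E).
\end{equation}

\emph{Step 1.} Let $\Omega=\{(x,y):|x|<|y|,\ |x-y|<r\}$, and let $Q(E)$ be the measure of the set of $(x,y)\in\Omega$ with $x\notin E$ and $y\in E$. From $|t|=2t_+-t$ we get
\[
\int_E|B_r(x)\setminus E|\,dx=\iint_\Omega|\chi_E(y)-\chi_E(x)|\,dx\,dy=2Q(E)+\int_EH\,dx,
\]
where
\[
H(x)=\int_{B_r(x)}\operatorname{sign}(|y|-|x|)\,dy=\omega_Nr^N-2\int_0^r\rho^{N-1}\sigma\Big(\frac{\rho}{2|x|}\Big)\,d\rho
\]
and $\sigma(\tau)=\cH^{N-1}(\{\theta\in S^{N-1}:\theta_1>\tau\})$. Since $\sigma$ is Lipschitz on $[0,1/4]$, we may apply \eqref{eq:radial} to $H$ with $L=Cr^N$. As $Q(B)=0$, formula \eqref{eq:three} gives
\[
\Lambda_E(r)\le2Q(E)+Cr^N\fJ(E).
\]
Consider a pair counted by $Q(E)$. If $|x|\le1/2$, then $x\in E\Delta B$ and $||x|^2-1|\ge3/4$. If $|x|\ge2$, the same is true of $y$. These pairs therefore have measure at most $Cr^N\fJ(E)$. Setting $\Omega'=\{(x,y)\in\Omega:1/2<|x|<2\}$, it remains to estimate
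\[
Q'=\iint_{\Omega'}\big(\chi_E(y)-\chi_E(x)\big)_+\,dx\,dy .
\]

\emph{Step 2.} We join $x$ to $y$ by a path along which the modulus increases. Endow $\R^N\setminus\{0\}$ with the metric $|dp|/|p|$, for which $p\mapsto(\log|p|,p/|p|)$ is an isometry onto the cylinder $\R\times S^{N-1}$. If $(x,y)\in\Omega'$, the segment from $x$ to $y$ has length less than $4r\le1$ in this metric. Hence $x$ and $y$ are joined by a unique minimizing geodesic $\gamma=\gamma_{x,y}$, parametrized on $[0,1]$, and $|\dot\gamma|/|\gamma|<4r$. The function $\log|\gamma|$ is affine and increasing, so for every $t\in[0,1]$
\[
(\gamma(t),\dot\gamma(t))\in U:=\{(p,v):\ 1/2<|p|<3,\ |v|<12r,\ p\cdot v>0\}.
\]
Let $\Psi_t(p,v)$ be the pair of positions, at times $0$ and $1$, of the geodesic that has position $p$ and velocity $v$ at time $t$. This map is smooth in $(t,p,v)$, so its Jacobian in $(p,v)$ is bounded by $C$ on the compact set where $0\le t\le1$, $1/2\le|p|\le3$ and $|v|\le3$. Also $\Psi_t(\gamma_{x,y}(t),\dot\gamma_{x,y}(t))=(x,y)$. For smooth $w$, we integrate $\nabla w$ along $\gamma_{x,y}$ and apply the area formula to each $\Psi_t$:
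\begin{align*}
\iint_{\Omega'}\big(w(y)-w(x)\big)_+\,dx\,dy
&\le\int_0^1\iint_{\Omega'}\big(\nabla w(\gamma_{x,y}(t))\cdot\dot\gamma_{x,y}(t)\big)_+\,dx\,dy\,dt\\
&\le C\iint_U\big(\nabla w(p)\cdot v\big)_+\,dv\,dp\\
&=Cr^{N+1}\int_{\{1/2<|p|<3\}}\Big(|\nabla w|+\nabla w\cdot\frac p{|p|}\Big)\,dp .
\end{align*}
For the last equality, write $2t_+=|t|+t$. On the half ball $\{|v|<R,\ e\cdot v>0\}$, with $|e|=1$, the integrals of $|\xi\cdot v|$ and $\xi\cdot v$ are $cR^{N+1}|\xi|$ and $cR^{N+1}\xi\cdot e$, with the same constant $c=\int_B(v_1)_+\,dv$.

Now fix $X(p)=\varphi(|p|)\,p/|p|$, where $\varphi\in C_c^\infty((0,\infty))$, $0\le\varphi\le1$ and $\varphi=1$ on $[1/2,3]$. Since $|\nabla w|+\nabla w\cdot X\ge0$ everywhere, the last integral above is at most $\int_{\R^N}|\nabla w|-\int_{\R^N}w\divg X$. We take for $w$ the mollifications of $\chi_E$, which satisfy $\int_{\R^N}|\nabla w|\le P(E)$ and converge to $\chi_E$ in $L^1$. In the limit,
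\[
Q'\le Cr^{N+1}\Big(P(E)-\int_E\divg X\,dx\Big).
\]
Finally, $\int_B\divg X\,dx=P(B)$. By \eqref{eq:radial} with $g=\divg X$, the quantity in parentheses is at most $P(E)-P(B)+C\fJ(E)$. Since $P(E)\ge P(B)$ by the isoperimetric inequality, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Let $|E|=\omega_N$, and note that $P_s(E)\ge P_s(B)$ by \eqref{eq:Ps} or by the isoperimetric inequality. We claim that there is $K=K(N,\alpha,\beta,s)$ such that
\begin{equation}\label{eq:claim}
V_\alpha(B)-V_\alpha(E)\le K\big(\fD_\beta(E)+P_s(E)-P_s(B)\big).
\end{equation}
We may assume that the right-hand side is finite. Split the integral in \eqref{eq:V} at $r=1/4$.

For $r\ge1/4$ we have $r^{\alpha-N-1}\le4^{N+\beta-\alpha}r^{\beta-1}$, so by \eqref{eq:layer} this part is bounded by a multiple of $\fD_\beta(E)$. For $r<1/4$ and $s<1$, we use $r^{\alpha-N-1}\le r^{-N-s-1}$ and \eqref{eq:Ps}. For $r<1/4$ and $s=1$, we translate $E$ so that \eqref{eq:strong} holds, and we use Lemma \ref{lem:per}, \eqref{eq:compare} and the integrability of $r^{\alpha-1}$ near $0$. This proves \eqref{eq:claim}.

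Every set of volume $m$ has the form $\lambda E$, with $\lambda=(m/\omega_N)^{1/N}$ and $|E|=\omega_N$. The functionals $\fG_\beta$, $V_\alpha$ and $P_s$ are homogeneous of degrees $2N+\beta$, $N+\alpha$ and $N-s$, and by assumption $\varepsilon\ge\lambda^{N+\beta+s}$. Choose $m_1$ so that $K\lambda^{\alpha-N-\beta}\le1/2$ for $m>m_1$. Then \eqref{eq:claim} gives
\begin{align*}
\frac{\fE(\lambda E)-\fE(\lambda B)}{\lambda^{2N+\beta}}
&\ge\fD_\beta(E)+P_s(E)-P_s(B)-\lambda^{\alpha-N-\beta}\big(V_\alpha(B)-V_\alpha(E)\big)\\
&\ge\tfrac12\,\fD_\beta(E).
\end{align*}
Hence balls are minimizers. Conversely, if $\lambda E$ is a minimizer, then $\fD_\beta(E)=0$, and the proof of Theorem \ref{thm:main} shows that a translate of $E$ agrees with $B$ up to a null set.
\end{proof}

\end{document}
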